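\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\prop}{{\operatorname{prop}}}
\newcommand{\sm}{{\operatorname{sm}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
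\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Proper Fredholm maps and twisted stable cohomotopy]{Proper Fredholm maps between Hilbert manifolds and twisted stable cohomotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify proper Fredholm maps between two arbitrary Hilbert manifolds, in every index, in terms of twisted stable cohomotopy. More generally we determine the weak homotopy type of the space of these maps. For self-maps of Hilbert space the component of the identity turns out to be $G/\Or$. For self-maps of Hilbert projective space the classification involves a $2$-adic degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\H$ be the separable infinite dimensional real Hilbert space, and let $M$ and $N$ be Hilbert manifolds, that is, connected paracompact smooth manifolds modelled on $\H$. In this paper we determine the set $\F_n^\prop[M,N]$ of smooth proper Fredholm maps $M\to N$ of index $n$ up to proper Fredholm homotopy. This is the set of components of a space $\F_n^\prop(M,N)$, whose simplices are the smooth proper families of Fredholm maps, and we determine the weak homotopy type of that space as well.

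The known classifications concern the case where the target is the model space. Elworthy and Tromba \cite{ET} and Abbondandolo and Rot \cite{AR} identified $\F_n^\prop[M,\H]$ with a framed cobordism set. This set was computed for $n\leq 0$ in \cite{AR}, and for $n=1$ and simply connected $M$ in \cite{AR2}. Rot and Toussaint \cite{RT} settled all indices for $M=N=\H$, by proving that $\F_n^\prop[\H,\H]\cong\pi_n^S/{\pm}$. Stable cohomotopy invariants of proper Fredholm maps go back to \v{S}varc \cite{Sv} and Bauer and Furuta \cite{BF}; a general construction for families is due to Maegawa \cite{Ma}. Following Quillen \cite{Qu}, proper Fredholm maps with varying source have also been used as cocycles on a Hilbert manifold \cite{BO,KT}.

For a general target a single regular fibre does not carry enough information, and we record all fibres at once. Let $\Phi_n$ be the space of Fredholm operators of index $n$ on $\H$. After trivializing $TM$ and $TN$ we have a map
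\[ j:\F_n^\prop(M,N)\to\J:=\Map(M,N\times\Phi_n),\qquad f\mapsto (f,df).\]
Given $\phi=(f,A)\in\J$ and $y\in N$, let $M_y$ be the homotopy fibre of $f$ over $y$, and $M_y^{-A}$ the Thom spectrum of the virtual bundle $-\ind A$ over $M_y$. The spaces $\Omega^\infty M_y^{-A}$ form a fibration over $N$. We denote its space of sections by $\Gamma(\phi)$, so that $\pi_0\Gamma(\phi)$ is a twisted stable cohomotopy group of $N$. Let $\T_n(M,N)$ be the space of pairs $(\phi,\zeta)$ with $\zeta\in\Gamma(\phi)$; an explicit model is given in Section~\ref{sec:Thom}. Our main result is the following.

\begin{theorem}\label{thm:main}
For all Hilbert manifolds $M$ and $N$ and all $n\in\Z$ there is a weak homotopy equivalence
\[\F_n^\prop(M,N)\simeq\T_n(M,N)\]
over $\J$. In particular the homotopy fibre of $j$ over $\phi$ is $\Gamma(\phi)$, and there is a bijection
\[\F_n^\prop[M,N]\cong\bigsqcup_{[\phi]\in[M,N]\times[M,\Phi_n]}\pi_0\Gamma(\phi)\big/\pi_1(\J,\phi).\]
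\end{theorem}

Here $\pi_1(\J,\phi)=\pi_1(\Map(M,N),f)\times KO^{-1}(M)$ acts by monodromy, the second factor through the $J$-homomorphism. For $M=N=\H$ this group is $\Z/2\Z$, which accounts for the sign in \cite{RT}. That sign is the lowest part of an action of the stable orthogonal group $\Or$ on the sphere spectrum $\S$. Write $G$ for the monoid of stable self-equivalences of spheres.

\begin{corollary}\label{cor:H}
The space $\F_n^\prop(\H,\H)$ is weakly equivalent to the homotopy orbit space $(\Omega^{\infty+n}\S)_{h\Or}$. If $f$ corresponds to $\pm x\in\pi_n^S$, then for $k\geq2$ there is an exact sequence
\[\pi_k\Or\xrightarrow{x\cdot J}\pi^S_{n+k}\to\pi_k(\F_n^\prop(\H,\H),f)\to\pi_{k-1}\Or\xrightarrow{x\cdot J}\pi^S_{n+k-1}.\]
The component of the identity map is weakly equivalent to $G/\Or$.
\end{corollary}

When the target satisfies Poincar\'e duality the answer is a bordism group.

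\begin{corollary}\label{cor:PD}
If $N$ is homotopy equivalent to a closed $d$-manifold $X$, then $\Gamma(f,A)\simeq\Omega^\infty M^{-\ind A-f^*TX}$. In particular
\[\F_n^\prop[\H,N]\cong\pi^S_{n+d}/{\pm},\qquad \F_n^\prop[M,\H]\cong\bigsqcup_{[A]\in[M,\Phi_n]}\pi_0(M^{-\ind A})/KO^{-1}(M).\]
\end{corollary}

Targets of infinite homotopical dimension behave differently. Let $\pi^0_S$ denote unreduced stable cohomotopy and $\widehat\Z_2$ the $2$-adic integers.

\begin{corollary}\label{cor:self}
The proper homotopy classes of proper Fredholm maps $M\to M$ which are Fredholm homotopic to the identity correspond to the orbits of the group of units $J(KO^{-1}(M))$ in the ring $\pi^0_S(M)$. For the projective space $M=\mathbb P(\H)$ they correspond to the pairs
\[(a,b)\in\Z\times\widehat\Z_2,\qquad a\equiv b\bmod 2,\]
where $a$ and $b$ are each taken up to sign. The number $|a|$ is the absolute degree, so there are uncountably many classes of each degree.
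\end{corollary}

The proof of Theorem~\ref{thm:main} has three parts. We first choose a model of $N$ with a locally compact \emph{core} $K$, and show that a proper map is determined by its germ along the preimage of $K$ together with homotopical data. Next we regard this germ as a family of Fredholm equations $f(x)=y$, $y\in K$, and identify the space of all such families with $\T_n(M,N)$. Conversely, every family of equations comes from a map, but only after multiplying $M$ and $N$ by a Hilbert space. The last part shows that this stabilization can be undone. We work with Hilbert manifolds throughout and make no claim about other Banach manifolds.

Section~\ref{sec:setup} fixes notation and constructs the core. The first two parts of the proof occupy Sections~\ref{sec:germs} and~\ref{sec:equations}. In Section~\ref{sec:suspension} we define the suspension map, and in Section~\ref{sec:main} we undo the stabilization and prove Theorem~\ref{thm:main}. Section~\ref{sec:cor} contains the proofs of the corollaries and the oriented case.

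\section{Families, cores and Thom spectra}\label{sec:setup}

We use the following results throughout. The group $\GL(\H)$ is contractible \cite{Ku}. Every Hilbert manifold is diffeomorphic to an open subset of $\H$, and homotopy equivalent Hilbert manifolds are diffeomorphic \cite{BK,EE,Mo}. Metrizable Banach manifolds are absolute neighbourhood retracts, and the contractible ones are absolute extensors for metrizable spaces \cite{Pa}. Every point in the domain of a Fredholm map has a closed neighbourhood on which the map is proper \cite{Sm}.

\subsection{Families}
The letter $P$ denotes a finite dimensional manifold. A \emph{Fredholm family} is a smooth map $F:P\times M\to N$ such that each $F(p,\cdot)$ is Fredholm of index $n$. We write $dF$ for the derivative in the direction of $M$, and often omit $p$ from formulas. We say that $F$ is proper on a closed set $D$ if $(p,x)\mapsto(p,F(p,x))$ is proper on $D$. The families which are proper on $P\times M$ form a sheaf $\F_n^\prop(M,N)$ on the category of finite dimensional manifolds.

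We treat sheaves as spaces in the manner of Madsen and Weiss \cite[Section 2.4]{MW}. The space of a sheaf $\mathcal A$ is the realization of the simplicial set of its values on the extended simplices. Homotopy classes of maps from $P$ to this space are the \emph{concordance} classes in $\mathcal A(P)$, where a concordance is an element of $\mathcal A(\R\times P)$ which is stationary outside a compact subinterval of $(0,1)$. Deformations parametrized by $\tau\in[0,1]$ are tacitly reparametrized to have this form. For $\F_n^\prop(M,N)$ and $P$ a point, concordance is proper Fredholm homotopy. We need the following criterion from the same source.

\begin{lemma}\label{lem:MW}
A map of sheaves $\mathcal A\to\mathcal B$ is a weak equivalence if the following holds. Whenever $b\in\mathcal B(P)$ has a lift $a$ near a closed set $C\subset P$, there is a concordance, stationary near $C$, from $b$ to the image of an element of $\mathcal A(P)$ which agrees with $a$ near $C$.
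\end{lemma}

\subsection{Cores}
\begin{definition}\label{def:core}
Let $N$ be open in a Hilbert space $E$. A \emph{core} of $N$ is a closed subset $K\subset N$ with the following properties.
\begin{enumerate}[(i)]
\item The inclusion $K\to N$ is a homotopy equivalence.
\item There are finite dimensional subspaces $E_1\subset E_2\subset\dots\subset E$ such that each point of $K$ has a neighbourhood in $K$ contained in some $E_k$.
\item There is a smooth map $q:N\to E$ with $q^{-1}(0)=K$ such that $y\mapsto y+\lambda q(y)$ is a diffeomorphism of $N$ for each $\lambda\geq0$. Moreover, if $y^i+\lambda_iq(y^i)$ converges in $N$, with $\lambda_i\geq 0$, then a subsequence of $y^i$ converges in $N$.
\end{enumerate}
\end{definition}

A core is locally compact by (ii). If $W$ is a Hilbert space, then $K\times0$ is a core of $N\times W$, with $(y,w)\mapsto(q(y),w)$ in place of $q$.

\begin{lemma}\label{lem:core}
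Every Hilbert manifold is diffeomorphic to an open set with a core.
\end{lemma}
\begin{proof}
A Hilbert manifold has the homotopy type of a countable simplicial complex \cite{Pa}, which after barycentric subdivision is a flag complex. Number its vertices $1,2,\dots$. In $E=\R\times\ell^2$ consider the convex open sets
\[U_i=\{(t,y)\mid t>i,\ y_i>0,\ y_k<0\text{ for all }k<i\text{ not adjacent to }i\}.\]
Finitely many of them intersect if and only if their indices are pairwise adjacent. By the nerve theorem $N=\bigcup U_i$ has the required homotopy type, and hence the required diffeomorphism type. Whether $(t,y)$ lies in $N$ depends only on $t$ and on the signs of the $y_k$ with $k<t$.

Let $\beta:\R\to[0,1]$ be smooth, zero exactly on $(-\infty,0]$, and one on $[1,\infty)$. Put
\[q(t,y)=\bigl(0,(\beta(k-t)y_k)_k\bigr),\qquad K=\{(t,y)\in N\mid y_k=0\text{ for }k>t\}.\]
Then (ii) is clear. The map $(t,y)\mapsto(t,(\beta(t-k)y_k)_k)$ sends $N$ to $K$, and its linear homotopy to the identity preserves both $N$ and $K$. This gives (i). The map $\id+\lambda q$ multiplies the coordinates with $k>t$ by factors at least one, so it is a diffeomorphism of $N$. Finally, suppose that the images of a sequence under such maps converge to $(t,z)\in N$. The sequence is recovered from its images by multiplying the coordinates by factors in $[0,1]$. Along a subsequence each factor converges, and by dominated convergence this subsequence converges in $E$. The limit has first coordinate $t$ and agrees with $z$ in the coordinates $k<t$, so it lies in $N$.
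\end{proof}

From now on $M$ and $N$ are open in separable Hilbert spaces $H$ and $E$, and $K$ is a core of $N$. By Kuiper's theorem the resulting change of trivializations alters $j$ only by a homotopy.

\subsection{Thom spectra}\label{sec:Thom}
Let $\Phi_n$ now consist of operators $H\to E$, and let $\Q_n$ be its image in the Banach space of bounded operators modulo compact ones. The quotient map $A\mapsto[A]$ has convex fibres and, by the Bartle--Graves theorem, a continuous section. Hence $\Phi_n\to\Q_n$ is a homotopy equivalence. We therefore put
\[Y=N\times\Q_n,\qquad\J=\Map(M,Y),\qquad jF=(F,[dF]).\]
Note that $Y$ is open in a Banach space. We fix a lifting function for the path fibration $Y^{[0,1]}\to Y\times Y$ which is stationary over constant paths \cite{Hu}. When the end points of a family of paths in $Y$ are deformed, we use it to deform the paths, and say that the paths are \emph{prolonged}.

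Fix an orthonormal basis $e_1,e_2,\dots$ of $H$ and write $H=\R^m\oplus V_m$. The open sets $\{A\mid\ker A\cap V_m=0\}$ exhaust $\Phi_n$, as in \cite{At,RT}. By polar decomposition they deformation retract onto
\[\Phi^{(m)}=\{A\in\Phi_n\mid A|_{V_m}\text{ is an isometry}\}.\]
The bundle $\nu_m\to\Phi^{(m)}$ with fibre $(AV_m)^\perp$ has rank $m-n$ and represents $\underline\R^m-\ind A$. For $\phi\in\J$ and $y\in N$ let $B_m(\phi,y)$ be the space of triples $(u,A,\gamma)$, where $u\in M$, $A\in\Phi^{(m)}$ and $\gamma$ is a path from $\phi(u)$ to $(y,[A])$. The colimit of these spaces is weakly equivalent to $M_y$, and the Thom spaces of $\nu_m$ over them form the Thom spectrum of the introduction.

Let $\phi:P\times M\to Y$ be continuous and $X\subset P\times N$. A \emph{section of level $m$} over $X$ is a family of based maps from $\R^m\cup\{\infty\}$ to the $m$-th Thom space. Explicitly, it consists of an open set $U\subset X\times\R^m$ and continuous maps $(u,A,\gamma,\xi)$ on $U$ such that
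\begin{equation}\label{eq:section}
\begin{gathered}
(u,A,\gamma)(p,y,v)\in B_m(\phi_p,y),\qquad\xi\in(AV_m)^\perp,\\
\{|\xi|\leq c\}\to X\text{ is proper for every }c.
\end{gathered}
\end{equation}
We identify it with the section of level $m+1$ given by $\xi+tAe_{m+1}$ on $U\times\R$. A \emph{section} is required to be of some finite level locally on $X$. The sheaf $\T=\T_n(M,N)$ consists of the pairs $(\phi,\zeta)$ with $\zeta$ a section over $P\times N$. Prolonging $\gamma$ shows that $\T\to\J$ is a fibration, with fibre $\Gamma(\phi)$, and that sections can be transported along homotopies in $N$. Hence, if $\T_K$ is defined with sections over $P\times K$, the restriction $\T\to\T_K$ is a weak equivalence.

\section{Proper Fredholm maps and germs}\label{sec:germs}

\begin{definition}
A \emph{germ} over $P$ is a closed set $Z\subset P\times M$ together with the germ along $Z$ of a Fredholm family $F$, such that $F^{-1}(K)=Z$ and $F$ is proper on $Z$. A \emph{marking} of it is a continuous map $\phi:P\times M\to Y$ with a homotopy $\gamma$ from $\phi|_Z$ to $jF|_Z$. Marked germs form a sheaf $\G(M,N)$.
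\end{definition}

The set $Z$ is locally compact and $\sigma$-compact. An \emph{isotopy} is a concordance of germs whose closed set is homeomorphic to $\R\times Z$ over $\R\times P$. Any marking extends over an isotopy: keep $\phi$ and prolong $\gamma$.

A proper family $F$ defines the germ along $F^{-1}(K)$, marked by $jF$ and the constant homotopy. The last two steps of the next proof adapt the extension and rescaling arguments of \cite{ET,AR}, where $K$ is a point.

\begin{proposition}\label{prop:germs}
Suppose that $N=N_0\times W$ and $K=K_0\times0$, with $W$ an infinite dimensional Hilbert space. Then $\F_n^\prop(M,N)\to\G(M,N)$ is a weak equivalence.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:MW}. Let $(Z,F,\phi,\gamma)$ come from a proper family near $C$, and let $C'$ be a small closed neighbourhood of $C$. Then $F$ is defined near the closed set $Z'=Z\cup(C'\times M)$. All deformations below are stationary over a neighbourhood of $C$.

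\underline{Simplification:} By homotopy extension we may assume that $\phi=jF$ on $Z'$ and that $\gamma$ is constant. After a linear deformation near $Z'$ we have $\phi=jF$ on a closed neighbourhood $B$ of $Z'$, on which $F^{-1}(K)=Z$. Let $f=(f_0,f_1)$ be the $N$-component of $\phi$, and $T=f_0^{-1}(K_0)\setminus Z$. On $T\cap B$ the map $f_1$ has no zeros. As $W\setminus0$ is contractible, $f_1|_{T\cap B}$ extends to a map $T\to W\setminus0$. Extend this, together with $f_1|_B$, to a map $P\times M\to W$, and deform $f_1$ linearly into it. We now have $f^{-1}(K)=Z$.

\underline{Extension:} Choose a positive continuous function $\varepsilon$ on the complement of $Z$ such that the $\varepsilon$-ball around $\phi$ lies in $(N\setminus K)\times\Q_n$. Each point $z$ outside the interior of $B$ has a neighbourhood, disjoint from $Z'$, on which an affine Fredholm map $F_z$ satisfies $|jF_z-\phi|<\varepsilon$: take one with $jF_z(z)=\phi(z)$. Glue these maps and $F|_{\operatorname{int}B}$ by a smooth partition of unity. The derivatives of the partition contribute only operators of finite rank. Thus $j$ of the glued map is a convex combination of $jF$ and the $jF_z$, and is $\varepsilon$-close to $\phi$ outside $Z$. We obtain a Fredholm family on $P\times M$, again denoted by $F$, which is unchanged near $Z'$ and has $F^{-1}(K)=Z$. Deforming $\phi$ linearly we may assume that $\phi=jF$.

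\underline{Properness:} Let $h:P\times N\to[0,\infty)$ be continuous and proper on $P\times K$, and put $\bar h(p,x)=h(p,F(p,x))$. Cover each compact set $Z\cap\{i\leq\bar h\leq i+1\}$ by the interiors of finitely many closed subsets of $\{i-1\leq\bar h\leq i+2\}$ on which $F$ is proper. The union $D$ of all these sets and of $C'\times M$ is a closed neighbourhood of $Z\cup(C\times M)$ on which $F$ is proper. Next take a locally finite partition of unity $\chi_1,\chi_2,\dots$ with $F$ proper on each support, and put $\ell=\sum i\chi_i$. Then $F$ is proper on every sublevel set of $\ell$.

Choose a smooth function $\lambda\geq0$ which vanishes near $Z\cup(C\times M)$ and satisfies $\lambda|q(F)|\geq\ell$ outside $D$. The maps
\[F_\tau=F+\tau\lambda\,q(F)\]
are Fredholm by Definition~\ref{def:core}(iii), since $d\lambda$ contributes a term of rank at most one. They satisfy $F_\tau^{-1}(K)=Z$ and agree near $Z$. Marked by $jF_\tau$ they form a concordance, so it remains to see that $F_1$ is proper. Suppose that $z_i=(p_i,x_i)$, and that $p_i$ and $F_1(z_i)$ converge. By (iii) we may assume that $F(z_i)$ converges. Each $z_i$ either lies in $D$ or satisfies $\ell(z_i)\leq|F_1(z_i)-F(z_i)|$, which is bounded. So the sequence lies in a closed set on which $F$ is proper, and it has a convergent subsequence.
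\end{proof}

\section{Fredholm equations and finite dimensional reduction}\label{sec:equations}

\begin{definition}
An \emph{equation} over $P$ is a subset $Z\subset P\times K\times H$, proper over $P\times K$, together with germs along $Z$ of smooth maps $s(p,y,v)\in E$ and $u(p,y,v)\in M$ on $P\times N\times H$. We require that $d_vs\in\Phi_n$ and that $Z$ is the zero set of $s$ in $P\times K\times H$. A \emph{marking} is a continuous map $\phi:P\times M\to Y$ with a homotopy $\gamma$, defined on $Z$, from $\phi(p,u)$ to $(y,[d_vs])$. Marked equations form a sheaf $\E(M,N)$.
\end{definition}

A germ $F$ defines an equation with the same markings. This gives a map
\begin{equation}\label{eq:Theta}
\Theta:\G(M,N)\to\E(M,N),\qquad s(y,v)=F(v)-y,\quad u(y,v)=v.
\end{equation}

Let $\T^\sm$ consist of the elements of $\T_K$ together with the germ along $U$ of a smooth extension of $(u,A,\xi)$ to $P\times N\times\R^m$, still satisfying $A\in\Phi^{(m)}$ and $\xi\perp AV_m$. Such an element defines a marked equation with $Z=\xi^{-1}(0)$ by
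\begin{equation}\label{eq:finite}
s(y,v+w)=\xi(y,v)+A(y,v)w,\quad u(y,v+w)=u(y,v),\qquad v\in\R^m,\ w\in V_m.
\end{equation}
Indeed $[d_vs]=[A]$ on $Z$, and the formula is compatible with raising the level.

\begin{proposition}\label{prop:reduction}
The maps $\E(M,N)\leftarrow\T^\sm\to\T_K$ are weak equivalences.
\end{proposition}
\begin{proof}
\underline{Localization:} We use Lemma~\ref{lem:MW} and keep $\phi$ fixed. The remaining data are local over $P\times K$. For both maps it suffices to prove the following statement.

\emph{Let $C\subset P\times K$ be closed and $D\subset P\times K$ compact, and let an element have a lift near $C$. Then over a neighbourhood of $D$ there is a concordance, stationary near $C$, to an element with a lift which agrees with the given one near $C$.}

Indeed, replacing the time $\tau$ by $\tau\chi(p,y)$, for a smooth cut-off function $\chi$ which is one near $D$, yields a global concordance to an element with a lift near $C\cup D$. Apply this successively to $D_i=\{i\leq h\leq i+1\}$, for a proper function $h:P\times K\to[0,\infty)$, with the $i$-th cut-off supported in $\{i-1<h<i+2\}$. These supports are locally finite, so the concordances can be concatenated, and the result has a global lift. In proving the statement we shrink the neighbourhood $X$ of $D$ freely. In particular all sections have one level $m$, which may be taken as large as we like.

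\underline{Smoothing:} Consider $\T^\sm\to\T_K$. The triple $(u,A,\xi)$ takes values in the product of $M$ and the total space of $\nu_m$. This is a smooth neighbourhood retract in a Banach space, by polar decomposition and orthogonal projection. Using a partition of unity, deform the triple, relative to a neighbourhood of $C$, to the restriction of a smooth map extending the given smooth germ there. We may do so while moving $\xi$ by less than one, which preserves the properness in \eqref{eq:section}. Prolong $\gamma$.

\underline{Reduction:} Consider $\T^\sm\to\E$. We use a Lyapunov--Schmidt reduction. The part of $Z$ over the closure of $X$ may be assumed compact, and we denote it by $Z$ again. For large $m$ the operators $L=d_vs|_{V_m}$ are uniformly bounded below on $Z$. For large $m$ the projection along $V_m$ is also injective on $Z$. Otherwise there would be distinct $z_m,z_m'\in Z$ with $z_m-z_m'\in V_m$. Along a subsequence they would have a common limit $z$, and
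\[0=s(z_m)-s(z_m')=d_vs(z)(z_m-z_m')+o(|z_m-z_m'|)\]
would contradict the lower bound.

Write the variables as $(b,w)$ with $b\in P\times N\times\R^m$ and $w\in V_m$. On $Z$ the $w$-derivative of $L^*s$ is the invertible operator $L^*L$. So near $Z$ the solutions of $L^*s=0$ form the graph of a smooth map $w=g(b)$. We make three deformations, prolonging $\gamma$ in each.

First substitute $w+\tau g(b)$ for $w$ in $s$ and $u$. Afterwards $g=0$, and
\[s(b,w)=\xi(b)+\tilde L(b,w)w,\qquad\tilde L(b,w)=\int_0^1L(b,\theta w)\,d\theta,\qquad L(b,0)^*\xi(b)=0.\]
Secondly use $\xi(b)+\tilde L(b,(1-\tau)w)w$ and $u(b,(1-\tau)w)$. Applying $L(b,0)^*$ shows that near $Z$ the zeros are given by $w=0$ and $\xi(b)=0$ for all $\tau$. Thirdly replace $L=L(b,0)$ by $L(L^*L)^{-\tau/2}$, which has the same image. All three deformations are stationary where the equation already has the form \eqref{eq:finite}. At the end it has this form, with $A|_{V_m}$ the resulting isometry. The choice of $A|_{\R^m}$ is free, and by a partition of unity we make it agree with the given lift near $C$.

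\underline{Completion to a section:} We now have $(u,A,\xi)$ near $Z$ and $\gamma$ on $Z$. Let $C'$ be a small closed neighbourhood of $C\cap X$ in $X$. Glue these data to the given lift over $C'$, and extend $\gamma$ to a neighbourhood with the prescribed end points, which is possible because $Y$ is a neighbourhood retract. We obtain data on an open set $U\subset X\times\R^m$ which agree with the given lift over $C'$ and satisfy $\xi^{-1}(0)=Z$. Only the properness in \eqref{eq:section} may fail. Choose a proper function $\ell:U\to[0,\infty)$ and a closed neighbourhood $U_0\subset U$ of $Z$ which is proper over $X$. Multiply $\xi$ by a smooth function $\lambda\geq1$ which is one near $Z$ and over a neighbourhood of $C$, and which satisfies $\lambda|\xi|\geq\ell$ outside $U_0\cup U|_{C'}$. Then $\{\lambda|\xi|\leq c\}$ is closed in
\[U_0\cup\{|\xi|\leq c\}|_{C'}\cup\{\ell\leq c\},\]
and hence proper over $X$. The equation is unchanged, so this is the desired lift.
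\end{proof}

\section{The suspension map}\label{sec:suspension}

Put $W=E\times\R\times H$, and
\[M'=M\times W,\qquad N'=N\times W,\qquad K'=K\times0.\]
Points of $M'$ are written $(x,y,t,v)$, and primes indicate objects associated with $(M',N')$. For $A\in\Phi_n$ let $\widehat A(x,y,t,v)=(y,Av,t,x)$. Since $\widehat A$ is the direct sum of $A$ and an isometric isomorphism, the Atiyah--J\"anich theorem \cite{At} shows that
\[\iota:Y\to Y',\qquad\iota(y,[A])=((y,0),[\widehat A]),\]
is a homotopy equivalence. Fix a smooth function $\rho:N\to\R$ which is proper on $K$. The \emph{suspension} of an equation $(Z,s,u)$ is the germ
\begin{equation}\label{eq:S}
F(x,y,t,v)=\bigl(y,\ s(y,v),\ t-\rho(y),\ x-u(y,v)\bigr).
\end{equation}
The preimage of $K'$ is the set $\{(p,u,y,\rho(y),v)\mid(p,y,v)\in Z\}$, which we identify with $Z$. It is proper over $P\times K'$, and it is closed in $P\times M'$ because $\rho$ is proper on $K$. For the order $(y,v,t,x)$ of the variables $dF$ is triangular, with diagonal part $\widehat{d_vs}$. Hence the segment from $\widehat{d_vs}$ to $dF$ consists of Fredholm operators of index $n$. Given a marking $(\phi,\gamma)$ of the equation, we mark $F$ by $\phi'=\iota\phi(p,x)$ and by $\iota\gamma$ prolonged along this segment. We have defined the suspension map
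\[\stab:\E(M,N)\to\G(M',N').\]

\begin{proposition}\label{prop:retract}
The composition $\Theta\circ\stab:\E(M,N)\to\E(M',N')$ is a weak equivalence.
\end{proposition}
\begin{proof}
Write $(y,w)$ for the parameter in $N'$ and $(x,y',t,v)$ for the variable of an equation in $\E(M',N')$. With $\bar y=y+\tau(y'-\tau y)$ put
\begin{align*}
s^\tau&=\bigl(y'-\tau y,\ s(\bar y,v),\ t-\tau\rho(\bar y),\ x-\tau u(\bar y,v)\bigr)-\tau(0,w),\\
u^\tau&=\bigl(u(y,v)+\tau(x-\tau u(y,v)),\ \tau y',\ \tau t,\ \tau v\bigr).
\end{align*}
Over $K'$ the zeros of $s^\tau$ are the points $(\tau u,\tau y,\tau\rho(y),v)$ with $(p,y,v)\in Z$. At these points the $M$-component of $u^\tau$ is $u$, and the derivative of $s^\tau$ is triangular with diagonal part $\widehat{d_vs}$. We can therefore mark $(s^\tau,u^\tau)$ in the same way as \eqref{eq:S}. This is a homotopy, natural in $P$, from $\Theta\circ\stab$ at $\tau=1$ to the stabilization
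\[\sigma(s,u,\phi,\gamma)=\bigl((y',s(y,v),t,x),\ (u,0),\ \phi',\ \iota\gamma\bigr)\]
at $\tau=0$.

Choose an orthonormal basis of $H\times W$ whose even members are the basis $e_i$ of the $v$-factor. Then $\sigma$ lifts to $\T^\sm$ and $\T_K$: it sends a section of level $m$ to one of level $2m$, by replacing $A$ with $\widehat A$ and suspending in the $m$ new coordinates. The map $\T_K\to\T'_{K'}$ covers the equivalence $\J\to\J'$. On fibres it is induced by the maps $B_m(\phi,y)\to B'_{2m}(\phi',(y,0))$, which pull $\nu'_{2m}$ back to $\nu_m\oplus\underline\R^m$. In the colimit these are the equivalence $M_y\to M'_{(y,0)}$, so they induce an equivalence of Thom spectra for every $y\in K$. Thus $\T_K\to\T'_{K'}$ is a weak equivalence, and by Proposition~\ref{prop:reduction} so is $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to show that every germ is a suspension up to isotopy. Let $(Z,F)$ be a germ for $(M',N')$. We write $F=(F_0,F_1)\in N\times W$, denote the $W$-variable of $M'$ by $w$, and let $\pi:P\times M'\to P\times M$ be the projection. We call the germ \emph{split} if $\pi|_Z$ is injective and proper and $\partial_wF_1$ is invertible along $Z$.

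In that case $(\pi,F_1)$ is a local diffeomorphism near $Z$ which maps $Z$ homeomorphically onto the closed set $\pi(Z)\times0$. It is therefore a diffeomorphism between neighbourhoods of these sets. So near $Z$ the zero set of $F_1$ is the graph of a smooth map $w=g(p,x)$, and $F^0(x)=F_0(x,g(x))$ is a germ for $(M,N)$ along $\pi(Z)$.

\begin{lemma}\label{lem:split}
A split germ $F$ is isotopic to $F^0\times\id_W$.
\end{lemma}
\begin{proof}
After the isotopy $F(x,w+\tau g(x))$ we have $g=0$. Then $F_1(x,w)=B(x,w)w$ for a smooth map $B$ from a neighbourhood of $Z$ to $\GL(W)$. By Kuiper's theorem there is a smooth homotopy $B_\tau$ from $B$ to the identity. Now use the isotopy $(F_0(x,(1-\tau)w),B_\tau(x,w)w)$.
\end{proof}

To make a germ split we need the following elementary fact.

\begin{lemma}\label{lem:avoid}
If $\Sigma\subset W$ is $\sigma$-compact, there is a closed infinite dimensional subspace $W'\subset W$ with $W'\cap\Sigma\subset\{0\}$.
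\end{lemma}
\begin{proof}
The linear span $S$ of $\Sigma$ is $\sigma$-compact; write $S\setminus0=\bigcup\Sigma_i$ with $\Sigma_i$ compact. We choose orthonormal vectors $b_1,b_2,\dots$ inductively such that $b_k\notin S+\spn(b_1,\dots,b_{k-1})$ and
\[\sup_{x\in\Sigma_i}|\langle b_k,x\rangle|<2^{-k}\delta_i\quad\text{for }i<k,\qquad\text{where }\delta_i=\operatorname{dist}(\Sigma_i,\spn(b_1,\dots,b_i))>0.\]
This is possible because the inequalities define a non-empty open subset of an infinite dimensional sphere, which by Baire's theorem is not contained in a $\sigma$-compact set. Let $W'$ be the closed span of the $b_k$. A vector $x\in W'\cap\Sigma_i$ would satisfy $\delta_i^2\leq\sum_{k>i}\langle b_k,x\rangle^2<\delta_i^2$.
\end{proof}

\begin{proposition}\label{prop:split}
If $M=M_0\times\H$, then every germ for $(M',N')$ is isotopic to a split germ.
\end{proposition}
\begin{proof}
Let $a$ be the $\H$-coordinate of $M$, and $h:Z\to[0,\infty)$ a proper function. In the first two steps we move the germ, and with it $h$, by diffeotopies of $P\times M'$ over $P$.

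\underline{Making the coordinate $a$ proper:} Since $Z$ is $\sigma$-compact, a translation arranges that $a\neq0$ on $Z$. As $Z$ is closed there is a smooth function $g\geq0$ on $P\times M'$ with $g|a|\geq h$ on $Z$. Omitting the other variables, put
\[\mu(a)=1+g(0)+|a|^2\int_0^1|\nabla_ag(\theta a)|^2\,d\theta.\]
This function is smooth, satisfies $\mu\geq\max(1,g)$, and is non-decreasing along rays. Hence $a\mapsto(1-\tau+\tau\mu)a$ is a diffeotopy. After applying it we have $|a|\geq h$ on $Z$.

\underline{Choosing the factor $W$:} Let $\Sigma\subset W$ consist of all differences of $W$-coordinates of two points of $Z$, and of all $w$ such that $\partial_wF(z)w\in E_k\times0$ for some $z\in Z$ and some $k$. This set is $\sigma$-compact, since a compact family of Fredholm operators is proper on closed bounded sets. Take $W'$ as in Lemma~\ref{lem:avoid}. The projection along $W'$ is injective on $Z$, and it is proper on $Z$ because it retains the coordinate $a$. Both $W'$ and $W$ have infinite dimension and codimension in $\H\times W$. So some automorphism of $\H\times W$ carries $W'$ to $W$, and by Kuiper's theorem it is joined to the identity by a smooth path. After this diffeotopy $\pi|_Z$ is injective and proper. Moreover, for $z\in Z$ the operator
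\[L(z)=\partial_wF(z):W\to E\times W\]
is injective, and its image meets every $E_k\times0$ trivially. This image is closed and of infinite codimension, because $dF$ is Fredholm.

\underline{Straightening the derivative:} Let $\GL_k$ be the group of automorphisms of $E\times W$ fixing $E_k\times0$ pointwise, and $i_W:W\to E\times W$ the inclusion. By Kuiper's theorem $\GL_k$ is contractible, and the sets
\[\{\Pi\in\GL_k\mid\Pi L(z)=i_W\},\qquad z\in Z,\]
form a locally trivial bundle over $Z$ with non-empty contractible fibres. Choose $k_0\leq k_1\leq\dots$ such that $E_{k_i}\times0$ contains a neighbourhood in $K'$ of the compact set $F(\{h\leq i+2\})$. First choose a section $\Pi_1$ over each set $\{h=i\}$ with values in $\GL_{k_i}$. Since $\GL_{k_{i+1}}\subset\GL_{k_i}$, we can then extend it over each $\{i\leq h\leq i+1\}$ with values in $\GL_{k_i}$. The same procedure gives a homotopy $\Pi_\tau$ from $\Pi_0=\id$ to $\Pi_1$, with values in $\GL_{k_i}$ over $\{h\geq i\}$.

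Replace $\Pi_\tau$ by a convex combination of its values, formed with a fine smooth partition of unity on a neighbourhood of $[0,1]\times Z$, keeping $\Pi_0=\id$. We take the partition so fine that $h$ varies by less than one on each support. The new $\Pi_\tau$ is smooth and invertible near $Z$, and the $W$-component of $\Pi_1L$ is invertible on $Z$. Furthermore each $z\in Z$ has a neighbourhood on which $\Pi_\tau\in\GL_k$, for some $k$ such that $E_k\times0$ contains a neighbourhood of $F(z)$ in $K'$.

Consider $F_\tau=\Pi_\tau F$. By the last property, near $Z$ we have $F_\tau\in K'$ if and only if $F\in K'$. For the same reason the derivative of $\Pi_\tau$ annihilates $F(z)$, so that $F_\tau=F$ and $dF_\tau=\Pi_\tau\,dF$ on $Z$. Thus $F_\tau$ is an isotopy, and it ends at a split germ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core} and the diffeomorphism classification of Hilbert manifolds, the given pair is diffeomorphic to a pair $(M',N')$ as in Section~\ref{sec:suspension}, with $M=M_0\times\H$. We have maps
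\[\F_n^\prop(M',N')\to\G(M',N')\xrightarrow{\Theta}\E(M',N')\leftarrow(\T^\sm)'\to\T'_{K'}\leftarrow\T_n(M',N')\]
over $\J'$. By Propositions~\ref{prop:germs} and~\ref{prop:reduction} and Section~\ref{sec:Thom}, all of them except possibly $\Theta$ are weak equivalences.

\underline{Every marked germ is concordant to a suspension:} By Proposition~\ref{prop:split} and Lemma~\ref{lem:split} any germ is isotopic to one of the form $F^0\times\id_W$. Let $(Z,s,u)$ be the equation \eqref{eq:Theta} of $F^0$. Its suspension is
\[F(x,y,t,v)=\bigl(y,\ F^0(v)-y,\ t-\rho(y),\ x-v\bigr).\]
This germ is split. The zero set of $F_1$ is given by $v=x$, $y=F^0(x)$, $t=\rho(y)$, and on it $F_0$ equals $F^0(x)$. By Lemma~\ref{lem:split} it is also isotopic to $F^0\times\id_W$. Markings extend over isotopies, so the given marked germ is concordant to $F$ with some marking.

The markings of $(Z,s,u)$ form a homotopy fibre of $\Map(P\times M,Y)\to\Map(Z,Y)$, and those of $F$ form a homotopy fibre of $\Map(P\times M',Y')\to\Map(Z,Y')$. The map between them which defines $\stab$ is induced by the homotopy equivalences $M'\to M$ and $\iota$, followed by transport along a path in $\Map(Z,Y')$. It is thus a bijection on components, and our marking of $F$ is homotopic to the suspension of a marking of $(Z,s,u)$.

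\underline{Conclusion:} By Proposition~\ref{prop:retract} and the previous step, $\stab$, and hence $\Theta$, is a bijection on components. By the same proposition $\Theta$ is surjective on homotopy groups at base points in the image of $\stab$. Let $\alpha$ be a sphere in $\G(M',N')$ such that $\Theta\alpha$ is null-homotopic. By the previous step $\alpha$ is freely homotopic to $\stab\beta$ for some sphere $\beta$ in $\E(M,N)$. Then $\Theta\stab\beta$ is null-homotopic, hence so are $\beta$ and $\alpha$. Therefore $\Theta$ is a weak equivalence. The remaining assertions follow from the fibration $\Gamma(\phi)\to\T_n(M',N')\to\J'$.
\end{proof}

\section{Proofs of the corollaries and the oriented case}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Here $\J\simeq\Phi_n\simeq B\Or$, and evaluation at a point of $N$ identifies the fibre over $A$ with the space of stable maps $S^{\ind A}\to S^0$. So $\T_n(\H,\H)$ is the fibration over $B\Or$ associated with the action of $\Or$ on $\Omega^{\infty+n}\S$ by precomposition. The orbit map through $x$ induces $\pm x\cdot J$ on higher homotopy groups, which gives the exact sequence. The equation of a diffeomorphism has a single non-degenerate zero, so the identity corresponds to $\pm1\in\pi_0^S$. Its component consists of the pairs formed by $A\in\Phi_0$ and a stable equivalence $S^{\ind A}\to S^0$. This is the homotopy fibre $G/\Or$ of $B\Or\to BG$.
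\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PD}]
For a parametrized spectrum $\mathbf E$ over a closed manifold $X$, Poincar\'e duality \cite{MS} identifies the spectrum of sections with the homotopy colimit over $X$ of $\mathbf E_y\wedge S^{-T_yX}$. For $\mathbf E_y=M_y^{-A}$ this colimit is $M^{-\ind A-f^*TX}$. If $M=\H$, then $\J$ is connected and the spectrum is $\S^{-n-d}$. The group $\pi_1\J$ acts by self-equivalences, hence by signs, and the generator of $\pi_1\Phi_n$ acts by $-1$. The last formula is the case where $X$ is a point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
By \cite[Theorem 1]{AR} the maps in question are those lying over the component of $\phi=(\id_M,\id_\H)$. When $f$ is a homotopy equivalence and $A=\id_\H$, collapsing the contractible space $M_y$ gives a natural equivalence $M_y^{-A}\to\S$. Hence $\pi_0\Gamma(\phi)=\pi_S^0(M)$, the group $\pi_1(\Map(M,M),\id_M)$ acts trivially, and $KO^{-1}(M)=[M,\Or]$ acts through its image in $[M,G]=\pi^0_S(M)^\times$.

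The space $\mathbb P(\H)$ is a classifying space for $\Z/2\Z$. By Lin's theorem \cite{Li} its ring $\pi^0_S$ is the completion of the Burnside ring of $\Z/2\Z$ at the augmentation ideal. The degree $a$ and the degree $b$ on fixed points identify this completion with $\{(a,b)\in\Z\times\widehat\Z_2\mid a\equiv b\bmod2\}$. By the completion theorem \cite{AS}, $KO^{-1}(\mathbb P(\H))\cong(\Z/2\Z)^2$ is generated by multiplication by $-1$ on the trivial and on the tautological line bundle. These come from the trivial and the sign representation, and their images under $J$ are $(-1,-1)$ and $(-1,1)$. The description of the orbits follows. Restricting a section to a regular value gives the signed count of its preimages, so $|a|$ is the absolute degree.
\end{proof}

Finally, an orientation of $f$ in the sense of \cite{RT} is an orientation of the pullback of the determinant line bundle along $df$, that is, a lift of $df$ to the double cover $\widetilde\Phi_n\simeq B\mathrm{SO}$. The space of oriented proper Fredholm maps is thus the pullback of $\F_n^\prop(M,N)$ along the covering $\Map(M,N\times\widetilde\Phi_n)\to\J$. Since the equivalence of Theorem~\ref{thm:main} lies over $\J$, the theorem also holds for oriented maps, with $\widetilde\Phi_n$ in place of $\Phi_n$. For $M=N=\H$ the oriented space is $(\Omega^{\infty+n}\S)_{h\mathrm{SO}}$. Its set of components is $\pi_n^S$, in agreement with \cite[Theorem 3]{RT}.

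\end{document}
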